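# Singular nonradial solutions for the Lin–Ni–Takagi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lin–Ni–Takagi equation in an arbitrary smooth, uniformly convex domain of double revolution. A global branch of nonradial solutions leaves the constant equilibrium, and its solutions peak on a boundary sphere of codimension $n$. If $p<\frac{n+2}{n-2}$, they concentrate on this sphere as the diffusion vanishes. For every $p>\frac{n+2}{n-2}$, the branch instead blows up at a positive value of the diffusion and produces a finite energy solution that is singular exactly on the sphere. We determine the blow-up profile and show that the Joseph–Lundgren exponent of dimension $n$ separates infinite from finite Morse index. Below that exponent, and for an open dense set of domains, the branch oscillates around a singular solution. This gives infinitely many classical solutions for one value of the diffusion.

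**Keywords.** Supercritical Neumann problem, nonradial singular solutions, global bifurcation, oscillations, Morse index.

## 1. Introduction

This paper concerns singular solutions of the problem
$$
-\Delta u+\lambda u=u^p,\quad u>0\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega, \tag{1.1}
$$
where $\Omega\subset\mathbb R^N$, $N\ge3$, is a smooth bounded domain, $\lambda>0$ and $p>1$. For radial functions and supercritical $p$, singular solutions govern the bifurcation diagram. We show that this remains true in a class of domains where no reduction to an ordinary differential equation is possible, and where the singular set can have any dimension from $0$ to $N-3$.

Problem (1.1) describes steady states of the Keller–Segel model with logarithmic sensitivity and of the shadow Gierer–Meinhardt system. Put
$$
p_S(n)=\frac{n+2}{n-2},\qquad p_{JL}(n)=1+\frac4{n-4-2\sqrt{n-1}},
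$$
with $p_S(n)=\infty$ for $n\le2$ and $p_{JL}(n)=\infty$ for $n\le10$. For $p<p_S(N)$, least energy solutions form a boundary spike as $\lambda\to\infty$ [LNT, NT]. Ni [Ni] conjectured that solutions can also concentrate on sets of positive dimension. On nondegenerate minimal submanifolds of $\partial\Omega$ of codimension $n$ in $\mathbb R^N$, such solutions were constructed along sequences $\lambda\to\infty$ for $p<p_S(n)$ in [MM, MaM]. The case $p=p_S(n)$ was treated under further assumptions in [DMM]. For $p>p_S(n)$, the decaying profile used in these constructions does not exist.

The supercritical range is best understood for radial solutions. Extending the work of Joseph and Lundgren [JL] on the Dirichlet problem, Miyamoto proved the following.

**Theorem 1.1** ([Mi]). *Let $\Omega$ be a ball and $p>p_S(N)$. Along each radial branch on which $u(0)\to\infty$, the solutions converge to a radial singular solution and $\lambda$ tends to a limit $\lambda_*>0$. If $p<p_{JL}(N)$, the branch crosses $\lambda=\lambda_*$ infinitely many times.*

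Casteras and Földes [CF] fixed the ball and $\lambda$, and obtained radial singular solutions by varying $p$. They also showed that the radial Morse index of these solutions is infinite for $p<p_{JL}(N)$ and finite for $p>p_{JL}(N)$. Both papers use ODE methods.

Without radial symmetry, the closest results concern Dirichlet problems. Dancer [Da] found infinitely many bifurcation points, Wang and Wei [WW] obtained singular weak solutions in convex domains, and Dávila and Dupaigne [DD] perturbed singular solutions from the ball. The solutions of Mazzeo and Pacard [MP], singular along submanifolds of codimension $n$, require $p<p_S(n)$. We know of no nonradial counterpart of Theorem 1.1 for (1.1), and our aim is to prove one.

Write $N=k+l$ with $k,l\ge1$, and
$$
x=(y,z)\in\mathbb R^k\times\mathbb R^l,\qquad s=|y|,\qquad t=|z|.
$$
*Invariant* means invariant under $O(k)\times O(l)$. Let $\mathcal D$ be the set of smooth bounded invariant convex domains with positive principal curvatures, with the $C^\infty$ topology. These are domains of double revolution in the sense of [CR]. They include balls and the ellipsoids $s^2/a^2+t^2/b^2<1$. For $\Omega\in\mathcal D$ put
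$$
\Sigma=\partial\Omega\cap\{t=0\},\qquad d=\operatorname{dist}(\cdot,\Sigma),\qquad n=l+1 .
$$
Thus $\Sigma$ is a $(k-1)$-sphere of codimension $n$. For $k=1$ it consists of two points and $n=N$.

We call an invariant function *monotone* if $u_s\ge0$ and $u_t\le0$. Such a function is maximal on $\Sigma$. Let $\mathcal M$ be the set of pairs $(\lambda,u)$ where $u$ is a nonconstant monotone classical solution of (1.1). None of these solutions is radial. Let $\mu$ be the first positive Neumann eigenvalue of $-\Delta$ on invariant functions, and set
$$
\lambda_1=\frac{\mu}{p-1},\qquad \theta=\frac2{p-1},\qquad \rho=\rho(u)=(\max u)^{-1/\theta}.
$$
For $p>p_S(n)$ we also use the positive constants
$$
\beta=\theta(n-2-\theta),\qquad A=\beta^{1/(p-1)},\qquad \sigma=\frac{n-2}2-\theta .
$$

Our main result is the following.

**Theorem 1.2.** *Let $\Omega\in\mathcal D$ and $p>1$. There is a connected set $\mathcal B\subset(0,\infty)\times C^2(\overline\Omega)$, consisting of $(\lambda_1,\lambda_1^{1/(p-1)})$ and of elements of $\mathcal M$, such that the following holds.*

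*(i) If $p<p_S(n)$, then $\mathcal B$ contains a solution for every $\lambda>\lambda_1$. As $\lambda\to\infty$, the function $\lambda^{-1/(p-1)}u$, which is at least $1$ on $\Sigma$, tends to $0$ locally uniformly in $\overline\Omega\setminus\Sigma$.*

*(ii) If $p>p_S(n)$, then $\max u$ is unbounded on $\mathcal B$, and there is $C$ such that all $(\lambda,u)\in\mathcal M$ satisfy*
$$
C^{-1}\le\lambda\le C,\qquad C^{-1}(\rho+d)^{-\theta}\le u\le C(\rho+d)^{-\theta}. \tag{1.2}
$$

*(iii) If $p>p_S(n)$, every sequence in $\mathcal M$ with $\max u\to\infty$ has a subsequence converging to a weak solution $(\lambda_*,u_*)$ of (1.1). The convergence holds in $H^1\cap L^{p+1}(\Omega)$ and in $C^\infty_{loc}(\overline\Omega\setminus\Sigma)$, and*
$$
u_*=(A+o(1))\,d^{-\theta}\qquad\text{as }d\to0. \tag{1.3}
$$

We call the pairs $(\lambda_*,u_*)$ in (iii) *singular limits*. There is no upper restriction on $p$ and no nondegeneracy assumption. For example, if $p>5$, then in a ball there are finite energy solutions singular on a boundary sphere of each dimension $0,\dots,N-3$.

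Next we describe how the branch approaches its limit.

**Theorem 1.3.** *Let $p_S(n)<p<p_{JL}(n)$ and $\omega=\sqrt{p\beta-(n-2)^2/4}$. For all $\Omega$ in an open dense subset of $\mathcal D$, there are only finitely many singular limits. For each of them there are $c_*\ne0$ and $\vartheta\in\mathbb R$ such that*
$$
\lambda-\lambda_*=\rho^{\sigma}\big(c_*\cos(\omega\log\rho+\vartheta)+o(1)\big) \tag{1.4}
$$
*as $(\lambda,u)\in\mathcal M$ tends to $(\lambda_*,u_*)$. For at least one of them, $\mathcal B$ contains infinitely many classical solutions with $\lambda=\lambda_*$.*

The Morse index $m(u)$ is the maximal dimension of a subspace of $H^1(\Omega)$ on which $\int_\Omega|\nabla\varphi|^2+(\lambda-pu^{p-1})\varphi^2$ is negative definite. No symmetry is imposed on $\varphi$.

**Proposition 1.4.** *Let $\Omega\in\mathcal D$. If $p>p_{JL}(n)$, then $m$ is bounded on $\mathcal M$ and on the singular limits. If $p_S(n)<p<p_{JL}(n)$, then every singular limit has infinite Morse index, and $\mathcal B$ contains degenerate solutions with arbitrarily large maximum.*

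The symmetry of $\Omega$ is essential to the proofs. We do not know whether the genericity in Theorem 1.3 can be removed.

We finish with the ideas of the proofs. Cones of monotone functions have been used for supercritical Neumann problems in balls and in products of balls [BNW, CM], where they restore compactness. Here compactness fails, and the cone locates the failure. Our cone comes from the hot spots problem [JN, AB], and we prove its invariance by Rohleder's vector field method [Ro]. Monotone solutions satisfy a stability inequality away from $\Sigma$. Combined with a Pohozaev identity near $\Sigma$, it bounds $\lambda$ and gives the lower bound on $u$ in (1.2).

The upper bound is the main difficulty. We use an auxiliary function in the manner of Friedman and McLeod [FM]. Their comparison of a derivative of $u$ with a power of $u$ would lose the sharp exponent. We compare $\nabla\log u$ with the Li–Yau quantity $-\Delta\log u$ [LY] instead. Theorem 1.3 then follows from transversality and an integral identity for $\lambda-\lambda_*$.

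## 2. Proof of Theorem 1.2

Write $\Omega=\{t<b,\ s<S(t)\}$, where $S$ is smooth and even on $(-b,b)$, $S''<0$ and $S(0)=a$. Then $d^2=(a-s)^2+t^2$. We put $\Omega_r=\Omega\cap\{d<r\}$ and denote the average over $D$ by $\langle\cdot\rangle_D$.

Constants depend only on $p$ and $\Omega$, and are locally uniform in $\Omega\in\mathcal D$. In the compactness arguments the domain may vary along a convergent sequence without any change in the proofs. Nearby domains are identified by equivariant diffeomorphisms close to the identity.

Let $e_s=(y/s,0)$ and $e_t=(0,z/t)$. At boundary points with $s,t>0$ we have $\nu=\nu_1e_s+\nu_2e_t$ with $\nu_1,\nu_2>0$. The meridian has unit tangent $T=\nu_2e_s-\nu_1e_t$ and curvature $\kappa>0$. If $X$ is the gradient of an invariant function and $X\cdot\nu=0$, then differentiation along $T$ gives
$$
X=(X\cdot T)\,T,\qquad T\cdot\partial_\nu X=-\kappa\,X\cdot T\qquad\text{on }\partial\Omega. \tag{2.1}
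$$
For $W=W_1e_s+W_2e_t$ with invariant components,
$$
|\nabla W|^2=|\nabla W_1|^2+|\nabla W_2|^2+\frac{k-1}{s^2}W_1^2+\frac{l-1}{t^2}W_2^2. \tag{2.2}
$$

We begin with the construction of the branch.

**Lemma 2.1.** *Let $\lambda>0$ and let $h\in C^1(\overline\Omega)$ be monotone. Then the solution of $-\Delta v+\lambda v=h$, $\partial_\nu v=0$, is monotone.*

*Proof.* Test $(-\Delta+\lambda)\nabla v=\nabla h$ with the Lipschitz field $W=\min(v_s,0)e_s+\max(v_t,0)e_t$. On $\partial\Omega$, the field $W$ equals $\nabla v$ where $\nabla v\cdot T<0$ and vanishes elsewhere. By (2.1) and (2.2),
$$
\int_\Omega|\nabla W|^2+\lambda|W|^2+\int_{\partial\Omega}\kappa|W|^2=\int_\Omega\nabla h\cdot W\le0 .
$$
Hence $W=0$. ∎

**Lemma 2.2.** *Let $u\in C^\infty(\overline\Omega\setminus\Sigma)$ be nonconstant and monotone, with $-\Delta u=f(u)$ and $\partial_\nu u=0$, where $f$ is $C^1$. Then $u_s$ and $-u_t/t$ are positive on $(\overline\Omega\setminus\Sigma)\cap\{s>0\}$.*

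*Proof.* If $u$ depends on only one of $s,t$, the boundary condition makes it constant. The functions $\partial_{y_1}u$ and $-\partial_{z_1}u$ are therefore nontrivial nonnegative solutions of the linearized equation in $\{y_1>0\}$ and $\{z_1>0\}$ respectively. The strong maximum principle and Hopf's lemma give the claim in $\Omega$.

Suppose it fails at a boundary point with $s,t>0$. Then $\nabla u=0$ there, and Hopf's lemma gives $\partial_\nu u_s<0<\partial_\nu u_t$. Thus $T\cdot\partial_\nu\nabla u<0$, contrary to (2.1). ∎

**Proposition 2.3.** *There is a closed connected set $\mathcal B$, consisting of $(\lambda_1,\lambda_1^{1/(p-1)})$ and of elements of $\mathcal M$, on which $\lambda+\|u/\langle u\rangle_\Omega\|_{C^1}$ is unbounded.*

*Proof.* In the space of invariant $C^1$ functions of mean zero, let $K$ be the closed cone of monotone functions. It is total, since an invariant polynomial becomes monotone after adding a large multiple of $s^2-t^2$. By Lemma 2.1 and the Krein–Rutman theorem, $K$ contains an eigenfunction for $\mu$. It contains none for another eigenvalue, because by Lemma 2.2 two monotone eigenfunctions cannot have orthogonal gradients.

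For $\lambda\ge0$ define
$$
\mathcal T_\lambda(w)=\lambda(-\Delta+\lambda)^{-1}\left[\frac{(1+w)_+^p}{\langle(1+w)_+^p\rangle_\Omega}-1\right],
$$
with the Neumann inverse on functions of mean zero. The denominator is at least $1$, and $\mathcal T:[0,\infty)\times K\to K$ is completely continuous. A fixed point with $\lambda>0$ satisfies $1+w>0$ by the maximum principle, and exactly one positive multiple of $1+w$ solves (1.1). This identifies the nonzero fixed points with $\mathcal M$.

We have $\mathcal T_0=0$, $\mathcal T_\lambda(0)=0$ and $\mathcal T_\lambda'(0)=p\lambda(-\Delta+\lambda)^{-1}$. The only eigenvalue of $\mathcal T'_\lambda(0)$ with an eigenvector in $K$ is $p\lambda/(\mu+\lambda)$. So $\lambda_1$ is the only possible bifurcation point in $K$. Moreover, the fixed point index of $0$ in $K$ is $1$ when this eigenvalue is less than $1$, and $0$ when it is greater than $1$ [Am, Lemma 13.1]. By Rabinowitz's argument [Ra], the component of $(\lambda_1,0)$ in the closure of the nonzero fixed points is unbounded. ∎

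We turn to the a priori estimates. On $\overline\Omega\cap\{s\ge a/4\}$ define
$$
Y=\big(s-S(t)+tS'(t)\big)e_s+te_t .
$$
This field is smooth, tangent to $\partial\Omega$, and vanishes only on $\Sigma$. Also $Y=d\nabla d+O(d^2)$ and $DY=\Pi+O(d)$, where $\Pi$ is the orthogonal projection onto the $n$-dimensional space $\mathbb Re_s\oplus\mathbb R^l$. We write
$$
\mathbf e(u)=|\nabla u|^2+\lambda u^2+u^{p+1}.
$$

**Lemma 2.4.** *Let $(\lambda,u)\in\mathcal M$. If $\eta\in C^\infty(\overline\Omega)$ is invariant and supported in $\{s>a/4\}\setminus\Sigma$, then*
$$
\int_\Omega\mathbf e(u)\eta^2\le C\int_\Omega u^2\big(|\nabla\eta|^2+d^{-2}\eta^2\big).
$$

*Proof.* By Lemma 2.2 we can write $W:=u\eta Y/|Y|=\zeta_1u_se_s+\zeta_2u_te_t$ with smooth $\zeta_i$. Since $W$ is tangent, $\zeta_1=\zeta_2$ on $\partial\Omega$. Test the equation for $\nabla u$ with $\zeta_1^2u_se_s+\zeta_2^2u_te_t$. By (2.1) and (2.2),
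$$
\int_\Omega(pu^{p-1}-\lambda)|W|^2=\int_\Omega\big(|\nabla W|^2-u_s^2|\nabla\zeta_1|^2-u_t^2|\nabla\zeta_2|^2\big)+\int_{\partial\Omega}\kappa|W|^2 .
$$
We have $|\nabla(Y/|Y|)|\le C/d$. Together with the trace inequality this yields, for every $\varepsilon>0$,
$$
p\int u^{p+1}\eta^2\le(1+\varepsilon)\int\big(|\nabla(u\eta)|^2+\lambda u^2\eta^2\big)+C_\varepsilon\int d^{-2}u^2\eta^2 .
$$
Testing (1.1) with $u\eta^2$ gives
$$
\int|\nabla(u\eta)|^2+\lambda u^2\eta^2=\int u^{p+1}\eta^2+u^2|\nabla\eta|^2 .
$$
The lemma follows on choosing $\varepsilon<p-1$. ∎

From here through Lemma 2.9 we assume $p>p_S(n)$.

**Lemma 2.5.** *There are $r_0,\Lambda>0$ such that every $(\lambda,u)\in\mathcal M$ satisfies $\lambda\le\Lambda$, $\|u\|_{p+1}\le C$, $\|u\|_2\le C\|u\|_1$, and*
$$
\int_{\Omega_r}\mathbf e(u)\le Cr^{-2}\int_{\Omega_{4r}}u^2\qquad(0<r\le r_0). \tag{2.3}
$$

*Proof.* Let $\chi(d)$ be a cutoff equal to $1$ on $\Omega_r$ and supported in $\{d<2r\}$. For the tangent field $Z=\chi Y$ we have the Pohozaev identity
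$$
\int_\Omega\Big(\frac{|\nabla u|^2}2+\frac{\lambda u^2}2-\frac{u^{p+1}}{p+1}\Big)\operatorname{div}Z-DZ(\nabla u,\nabla u)=0 .
$$
Choose $c$ with $\frac n{p+1}<c<\frac{n-2}2$, and subtract $c$ times (1.1) tested with $\chi u$. Since $\Pi\nabla u=\nabla u$, the coefficients of $|\nabla u|^2$, $\lambda u^2$ and $u^{p+1}$ in $\Omega_r$ are, up to $O(r)$,
$$
\frac{n-2}2-c,\qquad \frac n2-c,\qquad c-\frac n{p+1}.
$$
All three are positive. Hence, for small $r$,
$$
\int_{\Omega_r}\mathbf e(u)\le C\int_{\Omega_{2r}\setminus\Omega_r}\big(\mathbf e(u)+r^{-2}u^2\big),
$$
and Lemma 2.4 gives (2.3). The same lemma and (2.3) with $r=r_0$ give $\int_{\{s\ge a/2\}}\mathbf e(u)\le C\int_\Omega u^2$.

If $s\le a/2\le s'\le3a/4$, then $(s',t/4)$ lies in $\Omega$ by convexity, and $u(s,t)\le u(s',t/4)$. So the integral over $\Omega$ of a positive power of $u$ is at most $C$ times its integral over $\{s\ge a/2\}$. Since also $\int|\nabla u|^2\le\int u^{p+1}$, we obtain
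$$
\int_\Omega\mathbf e(u)\le C\int_\Omega u^2 .
$$
This bounds $\lambda$. The other two claims follow from Hölder's inequality and from $\|u\|_2\le\varepsilon\|\nabla u\|_2+C_\varepsilon\|u\|_1$. ∎

**Proposition 2.6.** *Every $(\lambda,u)\in\mathcal M$ satisfies $u\ge c(\rho+d)^{-\theta}$, $\rho\le C$ and $\lambda\ge c$, with $c>0$.*

*Proof.* Put $h=u^p+(\Lambda-\lambda)u\ge0$, so that $(-\Delta+\Lambda)u=h$. The Neumann Green function of $-\Delta+\Lambda$ is comparable to $|x-x'|^{2-N}$, by the Gaussian heat kernel bounds in convex domains [LY]. Fix $x_0\in\Sigma$ and consider the nonincreasing function
$$
I(r)=\int_\Omega\max(r,|x-x_0|)^{2-N}h(x)\,dx .
$$
The representation formula and the invariance of $u$ give
$$
I(0)\ge c\rho^{-\theta},\qquad u\ge cI(d),\qquad \langle u\rangle_{\Omega_r}+\|u\|_1\le CI(r)\quad(r\le4r_0).
$$

Let $B(r)=\langle u^2\rangle_{\Omega_r}^{1/2}$. In the variables $(s,z)$, the sets $\Omega_r$ rescaled by $1/r$ are convex and close to a half ball. So, uniformly in $r\le r_0$,
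$$
B(r)\le\varepsilon r\langle|\nabla u|^2\rangle_{\Omega_r}^{1/2}+C_\varepsilon\langle u\rangle_{\Omega_r}.
$$
With (2.3) this gives $B(r)\le\frac12B(4r)+CI(r)$. For $r_0\le r\le4r_0$, Lemma 2.5 gives $B(r)\le CI(r)$. By iteration, $B(r)\le CI(r)$ for all $r\le4r_0$.

Put $q=\frac{p-1}{p+1}$. By (2.3) and Hölder's inequality, $\langle u^p\rangle_{\Omega_r}\le C(I(r)/r)^{1+q}$. Therefore, for $r\le r_0$,
$$
-I'(r)=(N-2)r^{1-N}\int_{\Omega\cap\{|x-x_0|<r\}}h\le Cr\langle h\rangle_{\Omega_r}\le Cr^{-q}I^{1+q}+CrI .
$$
Thus $(I^{-q})'\le Cr^{-q}+CI^{-q}$. Since $1-q=\theta q$, Gronwall's lemma gives $I(r)\ge c(\rho+r)^{-\theta}$. For $r_0\le r\le\operatorname{diam}\Omega$ we use $I(r)\ge cI(r_0)$. This proves the first claim.

Testing (1.1) with $u-\langle u\rangle_\Omega\not\equiv0$ gives $\mu\le p\max u^{p-1}$, so $\rho\le C$. Integrating (1.1) gives $\lambda\ge\min u^{p-1}\ge c$. ∎

For the upper bound we set
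$$
v=\log u,\qquad E=u^{p-1},\qquad P=-\Delta v=|\nabla v|^2+E-\lambda ,
$$
and $\mathcal A=\Delta+2\nabla v\cdot\nabla+(p-1)E$. Let $(\varrho,i)$ be either $(s,k)$ or $(t,l)$. Differentiating the equation for $v$, we find
$$
\mathcal Av_\varrho=\frac{i-1}{\varrho^2}v_\varrho,\qquad \mathcal AP=2|D^2v|^2+(p-1)^2E|\nabla v|^2. \tag{2.4}
$$
For a function $w(\varrho)$ write $\mathcal Lw=w''+\frac{i-1}\varrho w'-\frac{i-1}{\varrho^2}w$.

**Lemma 2.7.** *Let $(\lambda,u)\in\mathcal M$. Suppose that $wP/|v_\varrho|$ has a local maximum at $x\in\Omega\cap\{s>0,\varrho>0\}$, and that at $x$*
$$
w>0,\qquad \mathcal Lw\ge-B_0w,\qquad |w'|\le B_1,\qquad P\ge\lambda,\qquad P>NB_0 .
$$
*Then $wP/|v_\varrho|\le C(N,p,B_1)$ at $x$.*

*Proof.* Denote the maximum by $1/\varepsilon$. We may assume $\varepsilon\le1$. The function $|v_\varrho|-\varepsilon wP$ has a local minimum equal to zero at $x$. By (2.4), at $x$,
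$$
0\ge\Big(\mathcal A-\frac{i-1}{\varrho^2}\Big)(wP)\ge2w|D^2v|^2-B_0wP+2w'(P_\varrho+Pv_\varrho). \tag{2.5}
$$
At this point $v_\varrho=\pm\varepsilon wP$ and $\nabla v_\varrho=\pm\varepsilon\nabla(wP)$. Hence
$$
P_\varrho+Pv_\varrho=\pm2\varepsilon\big(w'Pv_\varrho+w\nabla v\cdot\nabla P\big)+\big((p-1)E+P\big)v_\varrho ,
$$
where $\nabla v\cdot\nabla P=2D^2v(\nabla v,\nabla v)+(p-1)E|\nabla v|^2$. Since $P\ge\lambda$, we have $|\nabla v|^2+E\le2P\le2\sqrt N|D^2v|$. The last term of (2.5) is therefore at most $C\varepsilon w|D^2v|^2$ in absolute value.

If $C\varepsilon\le1$, then (2.5) gives $P^2/N\le|D^2v|^2\le B_0P$, which is excluded. So $1/\varepsilon<C$. ∎

**Proposition 2.8.** *Every $(\lambda,u)\in\mathcal M$ satisfies $u\le C(\rho+d)^{-\theta}$.*

*Proof.* Since $u\le\rho^{-\theta}$, it suffices to prove the bound along a subsequence of an arbitrary sequence $(\lambda_j,u_j)\in\mathcal M$ with $\rho_j\to0$. We often omit $j$.

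For $t>0$, the value $u(s,t)$ is at most the minimum of $u$ on the cap $\{|y|\ge S(t)\}$. By Lemma 2.5, the sequence is locally bounded in $\overline\Omega\cap\{t>0\}$. A subsequence converges smoothly there to a solution $u_*$, which is nonconstant by Proposition 2.6. As in Lemma 2.2, $\partial_su_*>0$ in $\Omega\cap\{s,t>0\}$.

The functions $\partial_{y_1}u_j$ are nonnegative supersolutions of $-\Delta+\Lambda$ in $\Omega\cap\{y_1>0\}$. By the weak Harnack inequality, $\partial_su_j$ is bounded away from zero on each compact subset of $\Omega\cap\{s>0\}$.

*Step 1. The sequence is locally bounded in $\overline\Omega\setminus\Sigma$.* Fix $0<s_1<s_2<a$. Choose $t_0>0$ such that $R=\{s_1\le s\le s_2,\ t\le t_0\}\subset\Omega$, and let $w=(s-s_1)^2(s_2-s)^2$. Then $\mathcal Lw\ge-B_0w$ for some $B_0$.

Consider a positive maximum of $wP/v_s$ on $R$. On $\{t=t_0\}$ it is bounded by smooth convergence. At an interior point, either Lemma 2.7 applies or $P\le C$. In the second case $u\le C$ and $v_s=u_s/u\ge c$ at that point. So in all cases $v_s\ge cwP$ on $R$.

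If $E(s,0)\ge2\Lambda$, then $P\ge E/2$ on $[s,s_2]\times\{0\}$, and $\partial_s(1/E)\le-cw$ there. Hence $1/E(s,0)\ge c\int_s^{s_2}w$. Since $s_2<a$ is arbitrary, monotonicity proves the claim. In particular, $u_j\to u_*$ smoothly away from $\Sigma$, and Lemma 2.2 applies to $u_*$.

*Step 2. Choice of weights near $\Sigma$.* Let $\tau(s)\ge0$ be the inverse of $S$, and let $\alpha(s)=-S'(\tau(s))$, which equals $\nu_2/\nu_1$ on the boundary. Both $\tau$ and $\alpha$ have the form $\sqrt{a-s}$ times a smooth positive function near $a$. Put
$$
g(t)=t+Mt^3,\qquad w(s)=\alpha(s)g(\tau(s)).
$$
Then $w=(a-s)b_1+M(a-s)^2b_2$, with $b_1,b_2$ smooth, positive and independent of $M$. Fix $M>0$ so large that $\mathcal Lw(a)>0$.

Now fix $s_0$ so close to $a$ that $\mathcal Lw\ge0$ and $\mathcal L\alpha\le0$ on $[s_0,a)$. The latter is possible because $\alpha''\sim-c(a-s)^{-3/2}$. By Proposition 2.6 we can also require $E\ge2\Lambda$ on $\Gamma=\overline\Omega\cap\{s\ge s_0\}$ for large $j$. Thus $P\ge E/2\ge\lambda$ on $\Gamma$.

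For $\delta>0$ set $g_\delta=(g-\delta)_+$ and $w_\delta=(w-\delta\alpha)_+$. Where they are positive, both functions satisfy $\mathcal L\ge0$ and have derivatives bounded independently of $\delta$. For $w_\delta$ this follows from $\delta|\alpha'|\le g(\tau)|\alpha'|\le C$.

*Step 3. The maximum principle.* By Lemma 2.2, the functions
$$
H_1=w_\delta P/v_s,\qquad H_2=g_\delta P/|v_t|
$$
are continuous on $\Gamma$ when set equal to zero where their numerators vanish. They coincide on $\partial\Omega$, where $v_s=\alpha|v_t|$ and $w_\delta=\alpha g_\delta$.

Let $1/\varepsilon$ be the maximum of $\max(H_1,H_2)$ on $\Gamma$. If it is attained on $\{s=s_0\}$ or in the interior, it is bounded independently of $j$ and $\delta$, by Step 1 or by Lemma 2.7 with $B_0=0$.

Suppose that it is attained at $x\in\partial\Omega$ with $s>s_0$. Near $x$, the field $X=w_\delta e_s-g_\delta e_t$ is a gradient, is tangent to $\partial\Omega$, and satisfies $X\cdot T>0$. Write
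$$
\nabla v-\varepsilon PX=J_1e_s-J_2e_t .
$$
Both $J_1$ and $J_2$ are nonnegative and vanish at $x$, so their outer normal derivatives at $x$ are nonpositive. On the other hand, (2.1) gives $\partial_\nu P=-2\kappa|\nabla v|^2$. Applying (2.1) to $\nabla v$ and to $X$, we obtain at $x$
$$
\nu_2\partial_\nu J_1+\nu_1\partial_\nu J_2=T\cdot\partial_\nu(\nabla v-\varepsilon PX)=2\varepsilon\kappa|\nabla v|^2\,X\cdot T>0,
$$
a contradiction.

Letting $\delta\to0$, we conclude that $v_s\ge c(a-s)E$ and $-v_t\ge ctE$ on $\Gamma$. Integration from $(a,0)$ to $(s,0)$, and then to $(s,t)$, gives $1/E\ge\rho^2+cd^2$. Outside $\Gamma$ the bound follows from Step 1. ∎

Scaled Schauder estimates now give, for every $i\ge0$,
$$
|\nabla^iu|\le C_i(\rho+d)^{-\theta-i}. \tag{2.6}
$$

It remains to identify the blow-up profiles. Let $U$ be the radial solution of $-\Delta U=U^p$ in $\mathbb R^n$ with $U(0)=1$. It is positive and $r^\theta U(r)\to A$ as $r\to\infty$. If $p\ge p_{JL}(n)$, then $U<Ar^{-\theta}$ [JL, Wa].

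**Lemma 2.9.** *Let $V>0$ solve $-\Delta V=V^p$ in $\mathbb R^n\setminus\{0\}$. Suppose that $V$ is even in each coordinate $\xi_i$ and nonincreasing in $|\xi_i|$, and let $r=|\xi|$.*

*(a) If $V$ is comparable to $r^{-\theta}$, then $V=Ar^{-\theta}$.*

*(b) If $V$ is smooth in $\mathbb R^n$, comparable to $(1+r)^{-\theta}$, and $V(0)=1$, then $V=U$.*

*Proof.* Suppose first that $V=r^{-\theta}\Theta$ is homogeneous, so that $-\Delta\Theta+\beta\Theta=\Theta^p$ on $\mathbb S^{n-1}$. The restriction of $-\partial_iV$ to the hemisphere $\{\xi_i>0\}$ is a positive Dirichlet eigenfunction, with eigenvalue zero, of
$$
-\Delta+(\theta+1)(n-3-\theta)-p\Theta^{p-1}.
$$
This operator is therefore nonnegative on functions odd in $\xi_i$. Test it with $\xi_i\Theta$ and sum over $i$. Since $(\theta+1)(n-3-\theta)+n-1=p\beta$, we get
$$
0\le\int|\nabla\Theta|^2+p\beta\Theta^2-p\Theta^{p+1}=(1-p)\int|\nabla\Theta|^2 .
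$$
Hence $\Theta=A$.

In general, regard $\Theta=r^\theta V$ as a function on the cylinder, with $'$ denoting the derivative in $\log r$. The energy
$$
\mathcal H=\int_{\mathbb S^{n-1}}\frac{\Theta'^2-|\nabla_{\mathbb S}\Theta|^2-\beta\Theta^2}2+\frac{\Theta^{p+1}}{p+1}
$$
is bounded and satisfies $\mathcal H'=-2\sigma\int\Theta'^2$. So every limit of translates of $\Theta$ as $r\to\infty$ gives a homogeneous solution as above. Thus $\Theta\to A$ in $C^2$. In case (a) the same holds as $r\to0$. Then $\mathcal H$ is constant and $\Theta\equiv A$.

In case (b), fix $i\ge2$ and let $Z=\xi_1\partial_iV-\xi_i\partial_1V$. This function solves the linearized equation. It is odd in $\xi_1$ and in $\xi_i$, so it contains only spherical harmonics of degree at least two. We have $2n-(p-1)\beta=4+2\theta$ and $\Theta\to A$. Hence, for large $r$, the bounded function $f=r^\theta\|Z(r\,\cdot)\|_{L^2(\mathbb S^{n-1})}$ satisfies
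$$
f''+2\sigma f'\ge4f\qquad\text{wherever }f>0.
$$
Comparison with $Cr^{-2\sigma}+\varepsilon r^\delta$, for a fixed small $\delta>0$ and $\varepsilon\to0$, gives $f\le Cr^{-2\sigma}$. Thus
$$
R^{-2}\int_{R<r<2R}Z^2\le CR^{-2\sigma}\to0 .
$$

We conclude as in [BCN]. By the maximum principle and Hopf's lemma, $\partial_1V/\xi_1<0$. So $\zeta=Z/\partial_1V$ is smooth and $\operatorname{div}((\partial_1V)^2\nabla\zeta)=0$. With standard cutoffs $\chi_R$,
$$
\int\chi_R^2(\partial_1V)^2|\nabla\zeta|^2\le4\int Z^2|\nabla\chi_R|^2\to0 .
$$
Therefore $\zeta$ is constant. It is odd in $\xi_i$, so $Z=0$. The rotations in the $(\xi_1,\xi_i)$-planes generate $SO(n)$, and hence $V$ is radial. ∎

*Proof of Theorem 1.2.* Take $\mathcal B$ from Proposition 2.3. Near $\Sigma$ we use the variables $\xi=(a-s,z)\in\mathbb R^n$, in which $\Delta=\Delta_\xi+\frac{k-1}s\partial_s$ on invariant functions. Under a blow-up at $\xi=0$, the first order term disappears and the domain becomes a half space. Limits extend to $\mathbb R^n$ by even reflection.

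(i) If $\max u^{p-1}/(1+\lambda)$ were unbounded on $\mathcal M$, blow-up at scale $\rho$ would give a positive entire solution of $-\Delta V=V^p$ in $\mathbb R^n$. There is none for $p<p_S(n)$ [GS]. So $u^{p-1}\le C(1+\lambda)$. By linear estimates, $u/\langle u\rangle_\Omega$ is bounded in $C^1$ for bounded $\lambda$. Hence $\lambda$ is unbounded on $\mathcal B$, and takes every value above $\lambda_1$.

The function $\tilde u=\lambda^{-1/(p-1)}u$ has maximum at least $1$, as one sees by integrating (1.1). For $\lambda\ge1$ it satisfies $|\nabla\tilde u|\le C\sqrt\lambda$. Suppose that $\tilde u\ge\varepsilon$ at a point with $d\ge\varepsilon$. By monotonicity, $\tilde u\ge\varepsilon/2$ on a set
$$
\{a-2\delta\le s\le a-\delta,\ t\le c\lambda^{-1/2}\},
$$
with small $\delta,c>0$ depending on $\varepsilon$. The integral of $u^{p+1}$ over this set is at least $c\lambda^{\frac{p+1}{p-1}-\frac l2}$, and the exponent is positive. But Lemma 2.4, with $\eta$ a high power of a cutoff, and Hölder's inequality bound this integral independently of $\lambda$. So $\lambda\le C_\varepsilon$.

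(ii) The bounds (1.2) follow from Lemma 2.5 and Propositions 2.6 and 2.8. Together with Proposition 2.3, they force $\max u$ to be unbounded on $\mathcal B$.

(iii) By (2.6), a subsequence converges smoothly away from $\Sigma$. Also $\mathbf e(u)\le Cd^{-2\theta-2}$, which is integrable because $2\theta+2<n$. This gives convergence in $H^1\cap L^{p+1}$ to a weak solution.

Finally, we claim that, uniformly on $\mathcal M$,
$$
u=(1+o(1))\,\rho^{-\theta}U(d/\rho)\qquad\text{as }\rho+d\to0. \tag{2.7}
$$
Take a sequence of solutions and points with $\rho_j+d_j\to0$, and pass to a subsequence along which $d_j/\rho_j$ has a limit in $[0,\infty]$. If the limit is finite, blow up at scale $\rho_j$ and apply (1.2) and Lemma 2.9(b). Otherwise blow up at scale $d_j$ and apply Lemma 2.9(a). This proves (2.7), and (1.3) follows on letting $\rho\to0$. ∎

## 3. Proof of Theorem 1.3

In this section $p_S(n)<p<p_{JL}(n)$, so that $p\beta>(n-2)^2/4$. Let $\mathcal X_\gamma$ be the weighted Hölder space of invariant functions with $|\nabla^i\phi|\le Cd^{-\gamma-i}$ for $i\le2$, and with the corresponding scaled $C^{0,1/2}$ bound on $\nabla^2\phi$. Let $\mathcal Y_\gamma$ be the space of invariant pairs $(f,g)$ of class $C^{0,1/2}\times C^{1,1/2}$, on $\overline\Omega\setminus\Sigma$ and $\partial\Omega\setminus\Sigma$, with weights $\gamma+2$ and $\gamma+1$. Consider
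$$
L\phi=(-\Delta\phi-Q\phi,\ \partial_\nu\phi),
$$
where $Q$ is invariant and smooth away from $\Sigma$, $d^2Q\to p\beta$ as $d\to0$, and $d^3|\nabla Q|$ is bounded.

In the variables $\xi$, this is a boundary problem with a conical point. Its model is $-\Delta-p\beta/r^2$ in a half space with the Neumann condition. The indicial roots, that is, the exponents of homogeneous solutions $r^{-\gamma}\Theta$ of the model, are given by
$$
\gamma(n-2-\gamma)+j(j+n-2)=p\beta,\qquad j=0,2,4,\dots
$$
For $j=0$ they are $\frac{n-2}2\pm i\omega$. Since $p\beta-2n<\beta$, all the others are real and lie outside $[\gamma_0,n-2-\gamma_0]$ for some $\gamma_0\in(\theta-1,\theta)$. Put $\mathcal I=[\gamma_0,\frac{n-2}2)$.

We use the following case of the theory of conical points [Ko, KMR, MaP]. Its construction of parametrices is local, so it applies to invariant functions, with ordinary elliptic theory away from $\Sigma$.

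**Lemma 3.1.** *Let $\mathcal K$ be the space of solutions of $L\psi=0$ that belong to $\mathcal X_\gamma$ for all $\gamma>\frac{n-2}2$.*

*(a) For $\gamma\in\mathcal I$, the operator $L:\mathcal X_\gamma\to\mathcal Y_\gamma$ is Fredholm of index $-1$. Its range consists of the pairs with $\int_\Omega f\psi+\int_{\partial\Omega}g\psi=0$ for all $\psi\in\mathcal K$.*

*(b) If $\gamma,\gamma'\in\mathcal I$, $\phi\in\mathcal X_\gamma$ and $L\phi\in\mathcal Y_{\gamma'}$, then $\phi\in\mathcal X_{\gamma'}$.*

*(c) If $d^2Q-p\beta$ is bounded by a positive power of $d$, then each $\psi\in\mathcal K$ satisfies, for some $b_\psi\in\mathbb C$ and $\eta>0$,*
$$
\psi=d^{-\frac{n-2}2}\big(\operatorname{Re}(b_\psi d^{i\omega})+O(d^\eta)\big).
$$

The index is $-1$ because it increases by $2$ across $\gamma=\frac{n-2}2$ and, by formal self-adjointness, changes sign under $\gamma\mapsto n-2-\gamma$.

Let $\mathcal S(\Omega)$ be the set of limits of nonconstant monotone solutions on domains $\Omega_j\to\Omega$ with $\rho_j\to0$. It contains the singular limits. The estimates of Section 2 are locally uniform in the domain. So the elements of $\mathcal S(\Omega)$ satisfy (1.2) and (2.6) with $\rho=0$, and satisfy (1.3) uniformly. A diagonal argument and interpolation give the following compactness property.

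**(C)** *If $\Omega_j\to\Omega$ and $(\lambda_j,u_j)\in\mathcal S(\Omega_j)$, then a subsequence converges in $\mathbb R\times\mathcal X_\theta$ to an element of $\mathcal S(\Omega)$.*

Let $(\lambda_*,u_*)\in\mathcal S(\Omega)$. Let $u_0$ be a positive invariant function, smooth away from $\Sigma$ and equal to $Ad^{-\theta}$ near $\Sigma$. It solves (1.1), with $\lambda=\lambda_*$, up to an error in $\mathcal Y_{\theta-1}$. Apply Lemma 3.1(b) to $u_*-u_0$, with $Q=(u_*^p-u_0^p)/(u_*-u_0)-\lambda_*$. We get $u_*-u_0\in\mathcal X_{\gamma_0}$. Thus all of Lemma 3.1 applies to
$$
Q=pu_*^{p-1}-\lambda_*,
$$
which is our choice from now on.

We call $(\lambda_*,u_*)$ *transversal* if the operator of index zero
$$
(\phi,\dot\lambda)\mapsto L\phi+\dot\lambda(u_*,0),\qquad \mathcal X_\gamma\times\mathbb R\to\mathcal Y_\gamma, \tag{3.1}
$$
is invertible. By Lemma 3.1(a), this means that $\mathcal K$ is spanned by one function $\psi$ with $\int u_*\psi\ne0$. The condition is therefore independent of $\gamma\in\mathcal I$. It implies $b_\psi\ne0$, since otherwise $(\psi,0)$ would lie in the kernel of (3.1) for some $\gamma\in\mathcal I$.

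**Lemma 3.2.** *For $\Omega$ in an open dense subset of $\mathcal D$, the set $\mathcal S(\Omega)$ is finite and all its elements are transversal.*

*Proof.* By (C), the set of domains for which all elements are transversal is open. For these domains, finiteness follows from (C) and the inverse function theorem. To prove density we perturb the boundary, as in [He].

Let $Z$ be a smooth equivariant vector field vanishing near $\Sigma$. Pull (1.1) back by $\mathrm{id}+\tau Z$, differentiate at $\tau=0$ and at $(\lambda_*,u_*)$, and pair the result with $\psi\in\mathcal K$. Integration by parts, using the equations for $u_*$ and $\psi$, gives Hadamard's expression
$$
\int_{\partial\Omega}\big(\nabla u_*\cdot\nabla\psi+(\lambda_*u_*-u_*^p)\psi\big)\,Z\cdot\nu .
$$
If this vanishes for all $Z$, then the bracket vanishes on $\partial\Omega\setminus\Sigma$. Let $r$ be the arclength from $\Sigma$ along a meridian. Since $u_*-u_0\in\mathcal X_{\gamma_0}$, we obtain
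$$
\frac{d\psi}{dr}=-\frac{n-2-\theta+o(1)}r\,\psi\qquad\text{as }r\to0 .
$$
A nonzero solution has size $r^{-(n-2-\theta)+o(1)}$. This is incompatible with Lemma 3.1(c), because $n-2-\theta>\frac{n-2}2$. So $\psi$ has zero Cauchy data on an open part of $\partial\Omega$, and $\psi=0$ by unique continuation. Hence the domain variations span the cokernel of $L$.

For $\tau\in\mathbb R^J$, let $F(\tau,\lambda,u)\in\mathcal Y_\theta$ be the pull-back of $(-\Delta u+\lambda u-u^p,\partial_\nu u)$ by $\Phi_\tau=\mathrm{id}+\sum\tau_iZ_i$. This map is smooth on the set of $u\in\mathcal X_\theta$ with $\inf d^\theta u>0$. Since $\mathcal S(\Omega)$ is compact, we can choose $Z_1,\dots,Z_J$ so that $DF$ is onto at every point of $\{0\}\times\mathcal S(\Omega)$.

Near this set, $F^{-1}(0)$ is a smooth $J$-dimensional manifold covered by finitely many charts. By (C), it contains $\{\tau\}\times\mathcal S(\Phi_\tau\Omega)$ for small $\tau$. By Sard's theorem, almost every $\tau$ is a regular value of its projection to $\mathbb R^J$. For such $\tau$, the operator (3.1) is onto, and hence invertible, at every element of $\mathcal S(\Phi_\tau\Omega)$. ∎

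**Proposition 3.3.** *Formula (1.4) holds, with $c_*\neq0$, at every transversal singular limit.*

*Proof.* Let $(\lambda,u)\in\mathcal M$ tend to $(\lambda_*,u_*)$, so that $\rho\to0$. Put $\phi=u-u_*$ and $\mathcal N=u^p-u_*^p-pu_*^{p-1}\phi$. Then
$$
L\phi+(\lambda-\lambda_*)(u,0)=(\mathcal N,0). \tag{3.2}
$$
By (2.6), $\phi$ is bounded in $\mathcal X_\theta$. Write $\mathcal N=G\phi$, where
$$
G=p\int_0^1\big((u_*+\tau\phi)^{p-1}-u_*^{p-1}\big)\,d\tau .
$$
By (1.2) and (2.6), $d^2|G|+d^3|\nabla G|\le C$. By (2.7) and the convergence away from $\Sigma$, the function $d^2G$ is arbitrarily small on $\{d\ge R\rho\}$ if $R$ is large and $(\lambda,u)$ is close to the limit. By interpolation it is also small there in the scaled Hölder norm.

Take $\gamma=\theta+\frac34\sigma\in\mathcal I$. For any $\varepsilon>0$ we then have, close to the limit,
$$
\|(\mathcal N,0)\|_{\mathcal Y_\gamma}\le\varepsilon\|\phi\|_{\mathcal X_\gamma}+C_\varepsilon\rho^{3\sigma/4}.
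$$
Apply the inverse of (3.1) to (3.2), and absorb the small term $(\lambda-\lambda_*)\phi$. This gives $\|\phi\|_{\mathcal X_\gamma}\le C\rho^{3\sigma/4}$. Since $0<u\le Cu_*$, we also have $|\mathcal N|\le Cu_*^{p-2}\phi^2$. Therefore
$$
d^\theta|\phi|\le C\min\{1,(\rho/d)^{3\sigma/4}\},\qquad d^{\theta+2}|\mathcal N|\le C\min\{1,(\rho/d)^{3\sigma/2}\}. \tag{3.3}
$$

Pairing (3.2) with the generator $\psi$ of $\mathcal K$ gives the exact identity
$$
(\lambda-\lambda_*)\int_\Omega u\psi=\int_\Omega\mathcal N\psi .
$$
Set $U_\infty=Ar^{-\theta}$ and $\mathcal N_0=U^p-U_\infty^p-pU_\infty^{p-1}(U-U_\infty)$. We rescale the right side by $d=\rho r$ and divide by $\rho^\sigma$. By (3.3), the radial integrand is dominated by $Cr^{\sigma-1}\min\{1,r^{-3\sigma/2}\}$, which is integrable on $(0,\infty)$. Using (2.7) and Lemma 3.1(c), we obtain
$$
\rho^{-\sigma}\int_\Omega\mathcal N\psi=c_\Sigma\operatorname{Re}\big(b_\psi\,\Xi\,\rho^{i\omega}\big)+o(1),\qquad \Xi=\int_0^\infty\mathcal N_0(r)\,r^{\frac n2+i\omega}\,dr,
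$$
with $c_\Sigma>0$. Since $\int u\psi\to\int u_*\psi\ne0$ and $b_\psi\neq0$, it remains to prove $\Xi\ne0$.

As a function of $\log r$, $f=r^{(n-2)/2}(U-U_\infty)$ satisfies
$$
f''+\omega^2f=-r^{(n+2)/2}\mathcal N_0,
$$
and $f,f'\to0$ as $r\to0$. Hence $\Xi=-\lim_{r\to\infty}r^{i\omega}(f'-i\omega f)$. Passing to the limit in (3.3) gives $r^\theta|U-U_\infty|\le Cr^{-3\sigma/4}$. So $f''+\omega^2f=O(r^{-3\sigma/4})f$ for large $r$. Since $f\not\equiv0$, Gronwall's lemma shows that $f'^2+\omega^2f^2$ has a positive limit. This limit is $|\Xi|^2$. ∎

*Proof of Theorem 1.3.* Let $\Omega$ be as in Lemma 3.2. In view of Proposition 3.3, only the last assertion remains.

Put $\rho_j=e^{-4\pi j/\omega}$. For large $j$, the set
$$
\mathcal B\cap\{\rho_j\le\rho\le e^{2\pi/\omega}\rho_j\}
$$
is compact. Since $\mathcal B$ is connected and $\rho$ takes arbitrarily small values on it, this set contains a continuum $\mathcal B_j$ joining the two extreme levels of $\rho$.

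There are finitely many singular limits. By Theorem 1.2(iii) and connectedness, a subsequence of the sets $\mathcal B_j$ converges uniformly in $\mathbb R\times H^1$ to a single one, $(\lambda_*,u_*)$. On $\mathcal B_j$ the phase $\omega\log\rho$ covers a full period. By (1.4), for large $j$ the function $\lambda-\lambda_*$ takes both signs on $\mathcal B_j$, and hence vanishes somewhere on it. The sets $\mathcal B_j$ are disjoint, so we obtain infinitely many solutions with $\lambda=\lambda_*$. ∎

## 4. Proof of Proposition 1.4

*Proof of Proposition 1.4.* Suppose first that $p>p_{JL}(n)$, so that $p\beta<h^2$, where $h=\frac{n-2}2$. By (1.2), (2.7) and the inequality $U<Ar^{-\theta}$, there is $\varepsilon>0$ such that
$$
pu^{p-1}\le(1-2\varepsilon)h^2d^{-2}+C
$$
on $\mathcal M$, and hence also for the singular limits.

Let $Z=\chi Y/d^2$, with $\chi$ a fixed cutoff equal to $1$ near $\Sigma$. This field is tangent to $\partial\Omega$, and $h\operatorname{div}Z-h^2|Z|^2=h^2d^{-2}+O(d^{-1})$. Expanding $\int|\nabla\varphi+h\varphi Z|^2\ge0$ gives the Hardy inequality
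$$
\int_\Omega|\nabla\varphi|^2\ge\int_\Omega\big(h^2d^{-2}-Cd^{-1}\big)\varphi^2,\qquad \varphi\in H^1(\Omega).
$$
Consequently
$$
\int_\Omega|\nabla\varphi|^2+(\lambda-pu^{p-1})\varphi^2\ge\varepsilon\int_\Omega|\nabla\varphi|^2-C\int_\Omega\varphi^2 .
$$
So $m(u)$ is at most the number of Neumann eigenvalues below $C/\varepsilon$.

Now suppose that $p_S(n)<p<p_{JL}(n)$, so that $p\beta>h^2$. Since $h^2$ is the best constant in Hardy's inequality, there is $\varphi\in C_c^\infty(0,\infty)$ with
$$
\int_0^\infty\big(\varphi'^2-p\beta r^{-2}\varphi^2\big)r^{n-1}\,dr<0 .
$$
By (1.3), the quadratic form of any singular limit is negative at $\varphi(d/\delta)$ for all small $\delta$. Infinitely many of these functions have disjoint supports, so $m(u_*)=\infty$. By Theorem 1.2(iii), it follows that $m(u)\to\infty$ as $\max u\to\infty$ in $\mathcal M$.

Fix a large $M$. For every $M'>M$, the set $\mathcal B\cap\{M\le\max u\le M'\}$ contains a continuum joining the two levels. The index is bounded on the level $M$, so it is not constant on this continuum when $M'$ is large. The continuum therefore contains a degenerate solution. ∎
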